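\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.25in,right=1.25in,top=1.1in,bottom=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\operatorname{V}}
\newcommand{\cH}{\mathcal H}

\title[The generalized Hadwiger conjecture is false]
{The generalized Hadwiger conjecture for sums of homothety ratios is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glazyrin conjectured that, for each integer $0\leq\alpha\leq n$, every convex body in $\R^n$ has covers by smaller homothets in which the sum of the $\alpha$-th powers of the ratios exceeds $2^{n-\alpha}$ by arbitrarily little. The case $\alpha=0$ is Hadwiger's covering conjecture. We disprove Glazyrin's conjecture for all $2\leq\alpha\leq n-2$. It fails by a factor exponential in $\min\{\alpha,n-\alpha\}$, and already for $\alpha=n-2$ there is no bound independent of the dimension. We also determine the least possible sum for simplices, for every exponent.
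\end{abstract}

\maketitle

\section{Introduction}

Hadwiger's covering conjecture asserts that every convex body $K\subset\R^n$ can be covered by $2^n$ \emph{smaller homothets}, that is, sets $x+\lambda K$ with $x\in\R^n$ and $0<\lambda<1$; see the survey \cite{BK16}. Recently, Gorodzha \cite{Gor26} proved that $O(2^nn\log n)$ homothets always suffice, and Aiger, Har-Peled and \v Zu\v zi\'c \cite{AHZ26} settled the case $n=3$.

Counting homothets ignores their sizes. To take these into account, one defines, for $\alpha\geq0$,
\[
g_\alpha(K)=\inf\Big\{\sum_{i=1}^N\lambda_i^\alpha:\ K\subseteq\bigcup_{i=1}^N(x_i+\lambda_iK),\ 0<\lambda_i<1\Big\};
\]
see \cite[Sec.3.2]{BMP05} and \cite{Nas10,Gla19,Gla22}. Thus $g_0(K)$ is the usual covering number, and $g_n(K)=1$. These quantities are related to illumination. Let $h_\alpha(K)$ be the least number of directions that illuminate all of $\partial K$ except a set of Hausdorff dimension less than $\alpha$. Glazyrin \cite[Thm.1]{Gla22} showed that
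\begin{equation}\label{eq:gh}
g_\alpha(K)\leq h_\alpha(K).
\end{equation}
It had been conjectured in \cite[Sec.3.3]{BMP05} that $h_\alpha\leq2^{n-\alpha}$ for polytopes. Glazyrin found that the cube violates this bound when $n\geq8$ and $2\leq\alpha\leq n-2$. However, the cube satisfies $g_\alpha=2^{n-\alpha}$ for all integers $0\leq\alpha\leq n$, thanks to its tiling by cubes of half the size. This led him to the following \emph{generalized Hadwiger conjecture} \cite[Conj.6]{Gla22}.

\begin{conjecture}\label{conj}
For every convex body $K\subset\R^n$ and every integer $0\leq\alpha\leq n$, one has $g_\alpha(K)\leq2^{n-\alpha}$.
\end{conjecture}

Conjecture~\ref{conj} is true for $\alpha=n$ and $\alpha=n-1$; see \cite[Sec.2]{Gla22}. For $\alpha=0$ it is Hadwiger's conjecture, and for $\alpha=1$ it implies Hadwiger's conjecture in dimension $n-1$, by Lemma~\ref{lem:product} below. We show that it is false for every other value of $\alpha$. Write $G_\alpha(n)$ for the supremum of $g_\alpha(K)$ over all convex bodies $K\subset\R^n$.

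\begin{theorem}\label{thm1}
There is an absolute constant $c>0$ such that the following hold for all integers $\alpha,m\geq2$, with $n=\alpha+m$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=3pt]
\item $G_\alpha(n)\geq\big(1+\frac1{216}\big)\,2^m$.
\item $G_\alpha(n)\geq c\,2^m\log\alpha$.
\item $G_\alpha(n)\geq2^m\,\big(\log(3+\alpha/m)\big)^{c\min\{\alpha,m\}}$.
\end{enumerate}
Each bound is witnessed by a centrally symmetric body.
\end{theorem}

Part \textup{(i)} disproves Conjecture~\ref{conj} for all $2\leq\alpha\leq n-2$; the first counterexample is the product of a square and a regular hexagon. By \textup{(ii)}, no function of $n-\alpha$ can replace $2^{n-\alpha}$, and by \textup{(iii)} neither can $C^{n-\alpha}$ times a polynomial in $n$.

Part \textup{(iii)} is sharp in a wide range, up to the constant in the exponent. Indeed, Gorodzha's theorem gives $G_\alpha(n)\leq G_0(n)\leq2^m\cdot2^\alpha\cdot O(n\log n)$. So, for fixed $\eta>0$, the quantity $\log(G_\alpha(n)/2^m)$ has order exactly $\alpha$ when $\log n\leq\alpha\leq(1-\eta)n$. We do not determine the order of $G_\alpha(n)$ when $m=o(n)$, and our results say nothing about $\alpha\in\{0,1\}$.

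Our second result concerns small values of $g_\alpha$. Glazyrin conjectured that the infimum of $g_\alpha(K)$ over all $K\subset\R^n$ is $n+1-\lceil\alpha\rceil$, and proved the lower bound $n-\lceil\alpha\rceil\log^2n$ for $n\geq3$ \cite[Conj.2, Thm.4]{Gla22}. The exponent $\alpha=1$ goes back to Soltan; see \cite{SV93,Nas10,Gla19}. Our interest is in the higher exponents. We do not prove the conjectured bound for general bodies, but we show that simplices have exactly the predicted value.

\begin{theorem}\label{thm2}
If $T$ is an $n$-dimensional simplex and $0<\alpha\leq n$, then
\[
g_\alpha(T)=n+1-\lceil\alpha\rceil.
\]
\end{theorem}

The paper is organized as follows. Section~\ref{sec:prelim} collects the preliminaries. Parts \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm1} are proved in Sections~\ref{sec:hexagon}, \ref{sec:layers} and~\ref{sec:ridges}, respectively, and Theorem~\ref{thm2} is proved in Section~\ref{sec:simplex}.

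The layer cake argument of Section~\ref{sec:simplex} is in the spirit of the work of Langharst and Wang \cite{LW26} on the B\'ezout inequality for mixed volumes. They write the volume as an integral over inner parallel bodies, estimate each layer, and observe that the integrated estimate leaves no room, which forces equality in the layers. We work with $\sum_i\lambda_i^\alpha$ in place of the volume. Where they use inequalities between mixed volumes, we estimate how much of one layer a single homothet can cover.

In Section~\ref{sec:simplex}, the layers of a simplex integrate exactly to the conjectured value. In Section~\ref{sec:hexagon}, an integrated estimate gives exactly the bound of Conjecture~\ref{conj}. Near equality then forces the cover to come from an illumination, and no suitable illumination exists. In Sections~\ref{sec:layers} and~\ref{sec:ridges}, we multiply by a ball of large dimension and integrate over its outer layers. This penalizes homothets of intermediate size, such as those that tile the cube, and so turns obstructions to illumination into lower bounds for $g_\alpha$.

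\section{Preliminaries}\label{sec:prelim}

A convex body is a compact convex set with nonempty interior. All covers are finite, and $\log$ is the natural logarithm. We write $\V_n$ for volume, $\cH^k$ for Hausdorff measure, $B^M$ for the Euclidean unit ball of $\R^M$, and $\kappa_M=\V_M(B^M)$.

\subsection{Products}
A homothet of $K\times L$ is the product of homothets of $K$ and $L$ with the same ratio. The second inequality below is a case of \cite[Prop.1]{Gla22}.

\begin{lemma}\label{lem:product}
For every convex body $K$ and every $\alpha\geq0$,
\[
g_\alpha(K\times[0,1])\geq2g_\alpha(K),\qquad
g_{\alpha+1}(K\times[0,1])\geq g_\alpha(K).
\]
\end{lemma}

\begin{proof}
Let the smaller homothets $K_i\times I_i$, with ratios $\lambda_i$, cover $K\times[0,1]$. For each $t\in[0,1]$ we have $\sum_{i:\,t\in I_i}\lambda_i^\alpha\geq g_\alpha(K)$. No $I_i$ contains both $0$ and $1$, which gives the first inequality. Integration in $t$ gives the second.
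\end{proof}

Suppose that $K$ has dimension $\alpha_0+m_0$, for integers $0\leq\alpha_0\leq\alpha$ and $0\leq m_0\leq m$. Multiplying $K$ by a cube and applying Lemma~\ref{lem:product} repeatedly, we obtain
\begin{equation}\label{eq:lift}
G_\alpha(\alpha+m)\geq2^{m-m_0}g_{\alpha_0}(K).
\end{equation}
This operation preserves central symmetry.

\subsection{Inner parallel bodies of the ball}
Let $M\geq2$. The inner parallel bodies of $B^M$ are $B_t=(1-t)B^M$, and for a Borel set $H\subset\R^M$ we have the layer formula
\begin{equation}\label{eq:layer}
\V_M\big(H\cap(B^M\setminus B_s)\big)=\int_0^s\cH^{M-1}(H\cap\partial B_t)\,dt .
\end{equation}
Let $\sigma$ be the uniform probability measure on $\partial B^M$, and let $\mu$ be the uniform probability measure on the shell $B^M\setminus B_{1/M}$. The estimates for $\sigma$ below are standard.

\begin{lemma}\label{lem:ball}
Let $H\subset\R^M$ be a ball of radius $0<\lambda<1$. Then
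\begin{equation}\label{eq:sphere}
\sigma(H)\leq\lambda^{M-1}\min\Big\{\frac12,\ \frac1{\sqrt{M(1-\lambda)}}\Big\}.
\end{equation}
Moreover, $\mu(H)\leq2\lambda^M$, and if $\lambda\leq1-2/M$, then
\begin{equation}\label{eq:shell}
\mu(H)\leq\frac{3\lambda^{M-1}}{\sqrt{M(1-\lambda)}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq t<1-\lambda$. If $H\cap\partial B_t$ is nonempty, it is a cap without antipodal points whose rim has radius at most $\lambda$. Writing the cap as a graph, we get
\[
\cH^{M-1}(H\cap\partial B_t)\leq\lambda^{M-1}\int_{B^{M-1}}\Big(1-\frac{\lambda^2|y|^2}{(1-t)^2}\Big)^{-1/2}dy .
\]
For $t=0$, the integral is at most the area of a unit hemisphere. This gives the bound $\lambda^{M-1}/2$ in \eqref{eq:sphere}. Since $1-\lambda^2/(1-t)^2\geq1-t-\lambda$, we also have
\begin{equation}\label{eq:cap}
\cH^{M-1}(H\cap\partial B_t)\leq\frac{\kappa_{M-1}\lambda^{M-1}}{\sqrt{1-t-\lambda}} .
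\end{equation}
Next,
\[
\frac{\kappa_M}{\kappa_{M-1}}=\int_{-1}^1(1-x^2)^{\frac{M-1}2}dx\geq\frac2{\sqrt M}\Big(1-\frac1M\Big)^{\frac{M-1}2}\geq\frac1{\sqrt M}.
\]
Dividing \eqref{eq:cap} at $t=0$ by $M\kappa_M$ therefore completes the proof of \eqref{eq:sphere}.

The shell has volume at least $(1-1/e)\kappa_M>\kappa_M/2$, so $\mu(H)\leq2\lambda^M$. If $\lambda\leq1-2/M$ and $t\leq1/M$, then $1-t-\lambda\geq(1-\lambda)/2$. Hence \eqref{eq:layer} and \eqref{eq:cap} give
\[
\mu(H)\leq\frac2{\kappa_M}\cdot\frac1M\cdot\frac{\sqrt2\,\kappa_{M-1}\lambda^{M-1}}{\sqrt{1-\lambda}}\leq\frac{3\lambda^{M-1}}{\sqrt{M(1-\lambda)}}.\qedhere
\]
\end{proof}

\subsection{Uniform convergence of frequencies}
We recall the Vapnik--Chervonenkis inequality \cite[Thm.12.5]{DGL96}. Let $\xi_1,\dots,\xi_J$ be independent and identically distributed random vectors. Let $\mathcal A$ be a class of Borel sets that cuts at most $s$ different subsets out of any $J$ points. Then, for every $\varepsilon>0$,
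\begin{equation}\label{eq:VC}
\PP\Big(\sup_{A\in\mathcal A}\Big|\frac{\#\{j:\xi_j\in A\}}J-\PP(\xi_1\in A)\Big|>\varepsilon\Big)\leq8s\,e^{-J\varepsilon^2/32}.
\end{equation}
The halfspaces $\{a\in\R^D:\langle a,x\rangle>0\}$, $x\in\R^D$, shatter no set of $D+1$ points, since such points are linearly dependent. By the Sauer--Shelah lemma \cite[Ch.13]{DGL96}, they cut at most $(N+1)^D$ subsets out of any $N$ points.

\section{A counterexample in dimension four}\label{sec:hexagon}

This section proves Theorem~\ref{thm1}\textup{(i)}. Let $S=[0,1]^2$, and let $Q$ be a regular hexagon. We measure length on $\partial Q$ so that each edge has length $1$.

\begin{lemma}\label{lem:hexagon}
A smaller homothet $H$ of $Q$ with ratio $\lambda$ meets at most three edges of $Q$. It covers length at most $2\lambda$ of each edge, and length at most $\max\{2\lambda,4\lambda-1\}$ of $\partial Q$.
\end{lemma}

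\begin{proof}
Realize $Q$ as the set of points of the plane $y_1+y_2+y_3=0$ with $|y_j|\leq1$ for all $j$. Its edges are $E_j^\pm=Q\cap\{y_j=\pm1\}$. On each edge, either of the two nonconstant coordinates is a length parameter. The homothet $H$ is given by $|y_j-c_j|\leq\lambda$, where $c_1+c_2+c_3=0$. In particular, it covers length at most $2\lambda$ of each edge.

By symmetry, we may assume that $c_1\geq0$ and $c_2,c_3\leq0$. If $H$ meets $E_j^\pm$, then $\pm c_j\geq1-\lambda>0$. So $H$ can meet only $E_1^+$, $E_2^-$ and $E_3^-$.

Suppose that $H$ meets both $E_2^-$ and $E_3^-$. Then $c_2,c_3\leq\lambda-1$, and so $y_2,y_3\leq2\lambda-1$ on $H$. Since $E_2^-$ is parametrized by $y_3\in[0,1]$, and $E_3^-$ by $y_2\in[0,1]$, the total length covered is at most $1+2(2\lambda-1)=4\lambda-1$.

Otherwise, we may assume that $H$ misses $E_3^-$. The arc $E_1^+\cup E_2^-$ has the length parameter $y_3\in[-1,1]$, so $H$ covers length at most $2\lambda$ of it.
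\end{proof}

The two-dimensional faces of $S\times Q$ are of three kinds: a vertex of $S$ times $Q$, an edge times an edge, and $S$ times a vertex of $Q$.

\begin{lemma}\label{lem:four}
Given at most four smaller homothets of $S\times Q$, some two-dimensional face of $S\times Q$ meets none of them.
\end{lemma}

\begin{proof}
Assume that every such face is met. A smaller homothet of $S$ contains at most one vertex of $S$. Considering the faces $\{v\}\times Q$, we see that there are exactly four homothets $S_v\times Q_v$, one for each vertex $v$ of $S$, with $v\in S_v$. Note that $S_v$ misses the two edges of $S$ that do not contain $v$.

Let $\Gamma_v$ be the set of edges of $Q$ met by $Q_v$. If $v$ and $v'$ are adjacent, the faces $[v,v']\times E$ show that $\Gamma_v\cup\Gamma_{v'}$ contains all six edges $E$ of $Q$. By Lemma~\ref{lem:hexagon}, $\Gamma_v$ and $\Gamma_{v'}$ are then complementary triples. So there is a triple $\Gamma$ such that every $\Gamma_v$ is either $\Gamma$ or its complement.

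Choose a vertex $q$ of $Q$ that lies on one edge in $\Gamma$ and one edge not in $\Gamma$. No $\Gamma_v$ contains both of these edges, so no $Q_v$ contains $q$. Thus the face $S\times\{q\}$ is missed, a contradiction.
\end{proof}

\begin{proposition}\label{p:four}
We have $g_2(S\times Q)\geq4+\frac1{54}$.
\end{proposition}

\begin{proof}
Consider a cover with ratios $\lambda_i$, and put $W=\sum_i\lambda_i^2$. We integrate over $\partial S\times\partial Q$ with respect to the product of the length measures, which has total mass $24$. A smaller homothet of $S$ with ratio $\lambda$ covers length at most $2\lambda$ of $\partial S$. By Lemma~\ref{lem:hexagon},
\[
24\leq\sum_i2\lambda_i\max\{2\lambda_i,4\lambda_i-1\}=6W-2\sum_i\lambda_i\min\{\lambda_i,1-\lambda_i\}.
\]
Call a homothet \emph{large} if its ratio exceeds $9/10$. For the others we have $\min\{\lambda_i,1-\lambda_i\}\geq\lambda_i/9$, and therefore
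\begin{equation}\label{eq:deficit}
W\geq4+\frac1{27}\sum_{i:\,\lambda_i\leq9/10}\lambda_i^2 .
\end{equation}

If there are at least five large homothets, then $W>4.05>4+\frac1{54}$. Otherwise, Lemma~\ref{lem:four} gives a two-dimensional face $F$ that is covered by the homothets that are not large. A homothet of ratio $\lambda$ covers at most a fraction $2\lambda^2$ of the area of $F$. Indeed, the fraction is at most $\lambda\cdot2\lambda$ if $F$ is a product of two edges, and at most $\lambda^2$ for the other two kinds of face. Hence the sum in \eqref{eq:deficit} is at least $1/2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textup{(i)}]
Apply \eqref{eq:lift} to $S\times Q$, with $\alpha_0=m_0=2$.
\end{proof}

\section{Layers of a ball and faces of a cube}\label{sec:layers}

This section proves Theorem~\ref{thm1}\textup{(ii)}. We first show that a cube is expensive to cover once homothets of intermediate size are penalized. We then show that the outer layers of a ball impose such a penalty.

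Fix $D\geq16$. Call a ratio $\lambda$ \emph{small} if $\lambda<1/D$, \emph{large} if $\lambda>1-1/D$, and \emph{intermediate} otherwise. Set $w(\lambda)=D$ for intermediate $\lambda$, and $w(\lambda)=1/2$ for small or large $\lambda$. The pigeonhole step in the next proof is the classical one for independent families of sets; see \cite{KS73}.

\begin{lemma}\label{lem:cube}
If $[0,1]^D$ is covered by smaller homothets with ratios $\lambda_i$, then
\begin{equation}\label{eq:cube}
\sum_iw(\lambda_i)\lambda_i^{D-2}\geq\frac18\log D .
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the number of large homothets. Each contributes at least $1/(2e)$ to \eqref{eq:cube}. Since $4e\log2<8$, we are done if $N\geq\frac12\log_2D$. So assume that $2^N<\sqrt D$.

For each coordinate $j$, every homothet misses at least one of the hyperplanes $\{z_j=0\}$ and $\{z_j=1\}$. Recording one missed value for each large homothet assigns to $j$ a word in $\{0,1\}^N$. There is a set $I$ of at least $\sqrt D$ coordinates that share the same word. For distinct $j,l\in I$, every large homothet then misses $\{z_j=0\}$ or $\{z_l=1\}$. It therefore misses
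\[
F_{jl}=\Big\{z:\ z_j=0,\ z_l=1,\ \frac1D\leq z_k\leq1-\frac1D\text{ for }k\neq j,l\Big\}.
\]
There are at least $D-\sqrt D$ such sets, and each has $(D-2)$-dimensional volume $(1-2/D)^{D-2}\geq e^{-2}$. A homothet of ratio $\lambda$ covers volume at most $\lambda^{D-2}$ of each of them.

If the intermediate homothets satisfy $\sum\lambda_i^{D-2}\geq e^{-2}/2$, they contribute at least $De^{-2}/2$ to \eqref{eq:cube}. Otherwise, for each pair $j,l$, the small homothets that meet $F_{jl}$ satisfy $\sum\lambda_i^{D-2}\geq e^{-2}/2$. On a small homothet meeting $F_{jl}$ we have $z_j<1/D$ and $z_l>1-1/D$, so it meets no other $F_{j'l'}$. The small homothets thus contribute at least $(D-\sqrt D)e^{-2}/4$. For $D\geq16$, both bounds exceed $\frac18\log D$.
\end{proof}

\begin{proposition}\label{p:log}
If $D\geq16$ and $M\geq36D^4$, then
\[
g_{D+M-2}\big([0,1]^D\times B^M\big)\geq\frac18\log D .
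\]
\end{proposition}

\begin{proof}
We claim that every ball $H\subset\R^M$ of radius $0<\lambda<1$ satisfies
\begin{equation}\label{eq:penalty}
w(\lambda)\mu(H)\leq\lambda^M .
\end{equation}
For small or large $\lambda$, this is the bound $\mu(H)\leq2\lambda^M$. For intermediate $\lambda$, we have $\lambda\leq1-2/M$ and $\lambda\sqrt{1-\lambda}\geq1/(2D)$. So \eqref{eq:shell} gives $\mu(H)\leq6D\lambda^M/\sqrt M\leq\lambda^M/D$.

Now let the smaller homothets $C_i\times H_i$, with ratios $\lambda_i$, cover $[0,1]^D\times B^M$. For each $y\in B^M$, the cubes $C_i$ with $y\in H_i$ cover $[0,1]^D$. By \eqref{eq:penalty} and Lemma~\ref{lem:cube},
\[
\sum_i\lambda_i^{D+M-2}\geq\sum_iw(\lambda_i)\lambda_i^{D-2}\mu(H_i)
=\int\sum_{i:\,y\in H_i}w(\lambda_i)\lambda_i^{D-2}\,d\mu(y)\geq\frac18\log D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textup{(ii)}]
If $\alpha\geq37\cdot16^4$, put $D=\lfloor(\alpha/37)^{1/4}\rfloor$ and $M=\alpha+2-D$. Then $D\geq16$ and $M\geq36D^4$. Proposition~\ref{p:log} and \eqref{eq:lift} give $G_\alpha(n)\geq2^{m-5}\log D$. The finitely many remaining values of $\alpha$ are covered by \textup{(i)}, once $c$ is small enough.
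\end{proof}

\section{Sharp ridges}\label{sec:ridges}

This section proves Theorem~\ref{thm1}\textup{(iii)}. We construct a probability measure that gives small mass to every smaller homothet. Such a measure is a lower bound for a fractional covering number (compare \cite{AS15}), and it passes to products.

The measure is built on faces of codimension two with very small dihedral angles, only a few of which can be illuminated from any one direction. Random bodies that are hard to illuminate were used earlier by Nasz\'odi \cite{Nas16}, with sharp vertices in place of sharp ridges.

\begin{lemma}\label{lem:random}
Let $D$ be sufficiently large, and put $J=D^2$. There are vectors $a_j^+,a_j^-,z_j\in\R^D$, $1\leq j\leq J$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=2pt]
\item $a_j^+$ and $a_j^-$ are linearly independent, $|a_j^\pm|\leq D$, and $|z_j|\leq1/2$.
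\item $\langle a_j^\pm,z_j\rangle=1$, and $|\langle a_l^\pm,z_j\rangle|\leq1/2$ for $l\neq j$.
\item For every $x\in\R^D$, at most $D^{-1/3}J$ indices $j$ satisfy both $\langle a_j^+,x\rangle>0$ and $\langle a_j^-,x\rangle>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=D^{1/3}$, and let $u_j,v_j$, $1\leq j\leq J$, be independent standard Gaussian vectors in $\R^D$. Let $\tilde u_j$ be the orthogonal projection of $u_j$ onto $v_j^\perp$, and set
\[
a_j^\pm=u_j\pm Rv_j,\qquad z_j=\frac{\tilde u_j}{|\tilde u_j|^2}.
\]
Almost surely, $a_j^+$ and $a_j^-$ are linearly independent and $\langle a_j^\pm,z_j\rangle=1$. We show that the remaining properties hold with probability tending to $1$ as $D\to\infty$.

For each $j$, the bounds $|u_j|,|v_j|\leq2\sqrt D$ and $|\tilde u_j|\geq\sqrt D/2$ fail with probability exponentially small in $D$, by Gaussian concentration. When they hold for all $j$, we have $|z_j|\leq2/\sqrt D$, and \textup{(a)} follows.

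For $l\neq j$, the vectors $a_l^\pm$ are independent of $z_j$. Given $z_j$ with $|z_j|\leq2/\sqrt D$, the variable $\langle a_l^\pm,z_j\rangle$ is a centered Gaussian with variance at most $4(1+R^2)/D\leq8D^{-1/3}$. Its modulus exceeds $1/2$ with probability at most $2\exp(-D^{1/3}/64)$. A union bound over at most $2D^4$ choices gives \textup{(b)}.

Finally, fix $x\neq0$. The two inequalities in \textup{(c)} say that $\langle u_j,x\rangle>R|\langle v_j,x\rangle|$. This event has probability $\frac1\pi\arctan\frac1R\leq\frac1{\pi R}$. Apply \eqref{eq:VC} to $\xi_j=(a_j^+,a_j^-)$ and to the class of these events, indexed by $x$, with $s=(2J+1)^D$ and $\varepsilon=1/(2R)$. Since $\frac1\pi+\frac12<1$, property \textup{(c)} fails with probability at most
\[
8(2D^2+1)^D\exp(-D^{4/3}/128),
\]
which tends to $0$.
\end{proof}

\begin{proposition}\label{p:measure}
Let $D$ be sufficiently large, and put $n_D=D+(2D)^{2D}$. There are a centrally symmetric convex body $K_D\subset\R^{n_D}$ and a probability measure $\rho$ on $K_D$ such that
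\begin{equation}\label{eq:frostman}
\rho(x+\lambda K_D)\leq D^{-1/3}\lambda^{n_D-3}
\qquad\text{for all }x\in\R^{n_D}\text{ and }0<\lambda<1 .
\end{equation}
\end{proposition}

\begin{proof}
With the vectors of Lemma~\ref{lem:random}, define
\begin{align*}
P&=\{z\in B^D:\ |\langle a_j^\pm,z\rangle|\leq1\text{ for all }j\},\\
F_j&=\{z_j+y:\ \langle a_j^+,y\rangle=\langle a_j^-,y\rangle=0,\ |y|\leq1/(2D)\}.
\end{align*}
By \textup{(a)} and \textup{(b)}, each $F_j$ is a $(D-2)$-dimensional ball contained in $P$. Let $\nu$ be the average of the uniform probability measures on $F_1,\dots,F_J$.

Let $H=x+\lambda P$, with $0<\lambda<1$. If $z\in H\cap F_j$, then $1=\langle a_j^\pm,z\rangle\leq\langle a_j^\pm,x\rangle+\lambda$ for both signs. By \textup{(c)}, $H$ meets at most $D^{-1/3}J$ of the sets $F_j$. As $H$ lies in a ball of radius $\lambda$, it covers at most a fraction $(2D\lambda)^{D-2}$ of each of them. Hence
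\begin{equation}\label{eq:nu}
\nu(H)\leq D^{-1/3}\min\{1,(2D\lambda)^{D-2}\}.
\end{equation}

Now put $M=(2D)^{2D}$, $K_D=P\times B^M$ and $\rho=\nu\otimes\sigma$. Let $H\times H'$ be a smaller homothet of $K_D$ with ratio $\lambda$. If $\lambda\geq1-\frac1{2D}$, then $\lambda^{D-2}\geq1/2$, so \eqref{eq:sphere} and \eqref{eq:nu} give
\[
\nu(H)\sigma(H')\leq D^{-1/3}\cdot\tfrac12\lambda^{M-1}\leq D^{-1/3}\lambda^{D+M-3}.
\]
If $\lambda<1-\frac1{2D}$, then $\sqrt{M(1-\lambda)}\geq(2D)^{D-2}$, and the same two estimates give
\[
\nu(H)\sigma(H')\leq D^{-1/3}(2D\lambda)^{D-2}\cdot\frac{\lambda^{M-1}}{(2D)^{D-2}}=D^{-1/3}\lambda^{D+M-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}\textup{(iii)}]
Fix $D_0\geq8^{12}$ such that Proposition~\ref{p:measure} holds for all $D\geq D_0$. Let $D\geq D_0$, and let $r\geq1$ be an integer. By \eqref{eq:frostman}, the measure $\rho^{\otimes r}$ gives mass at most $D^{-r/3}\lambda^{r(n_D-3)}$ to every smaller homothet of the Cartesian power $(K_D)^r$ with ratio $\lambda$. The masses of the members of a cover add up to at least $1$, so
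\[
g_{r(n_D-3)}\big((K_D)^r\big)\geq D^{r/3}.
\]
Since $D^{1/3}/8\geq D^{1/4}$, it follows from \eqref{eq:lift} that
\begin{equation}\label{eq:power}
G_\alpha(n)\geq2^mD^{r/4}\qquad\text{whenever }3r\leq m\text{ and }rn_D\leq\alpha .
\end{equation}
Write $k=\min\{\alpha,m\}$ and $L=\log(3+\alpha/m)$, and let $A$ be a sufficiently large absolute constant.

First suppose that $\alpha/m>A$, so that $k=m$. If $m=2$, then \textup{(ii)} gives $G_\alpha(n)\geq2^mL^{1/2}$. If $m\geq3$, take $D=\lfloor\sqrt L\rfloor$ and $r=\lfloor m/3\rfloor\geq m/5$. Since $A$ is large, we have $D\geq\max\{D_0,L^{1/3}\}$ and
\[
\log n_D\leq3D\log(2D)\leq L-1\leq\log(\alpha/m).
\]
Thus \eqref{eq:power} applies, and yields $G_\alpha(n)\geq2^mL^{m/60}$.

Now suppose that $\alpha/m\leq A$. Then $L\leq\log(3+A)$, so it suffices to prove that $G_\alpha(n)\geq2^me^{c'k}$ for an absolute constant $c'>0$. If $k<n_{D_0}$, this follows from \textup{(i)}. If $k\geq n_{D_0}$, apply \eqref{eq:power} with $D=D_0$ and $r=\lfloor k/n_{D_0}\rfloor\geq k/(2n_{D_0})$.

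All the bodies used for \textup{(i)}--\textup{(iii)} are products of centrally symmetric bodies. This completes the proof of Theorem~\ref{thm1}.
\end{proof}

\section{Simplices}\label{sec:simplex}

This section proves Theorem~\ref{thm2}. By affine invariance, we may take
\[
T=\{y\in\R^{n+1}:\ y_0,\dots,y_n\geq0,\ y_0+\dots+y_n=1\},
\]
with vertices $e_0,\dots,e_n$. Our layers are the slices $T_t=T\cap\{y_0=t\}$. They are the bases of the simplices $T\cap\{y_0\geq t\}$, which are translates of the inner parallel bodies $(1-t)T$ of $T$ relative to itself.

\begin{proposition}\label{p:simplex}
For all integers $n\geq1$ and $0\leq k\leq n$, we have $g_k(T)\geq n+1-k$.
\end{proposition}

\begin{proof}
No smaller homothet contains two vertices of $T$, which settles $k=0$. Comparing volumes settles $k=n$. We argue by induction on $n$, and may assume that $1\leq k\leq n-1$.

Let $H_1,\dots,H_N$ be smaller homothets covering $T$. In the hyperplane of $T$, each $H_i$ is given by inequalities $y_j\geq v_{ij}$, $0\leq j\leq n$, and has ratio $\lambda_i=1-\sum_jv_{ij}$. Replacing the negative $v_{ij}$ by $0$ does not change $H_i\cap T$ and does not increase $\lambda_i$. Members that become empty or single points can be discarded, because the union of the others is closed. So we may assume that all $v_{ij}\geq0$.

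Put $a_i=v_{i0}$ and $b_i=a_i+\lambda_i\leq1$. For $a_i\leq t<b_i$, the set $H_i\cap T_t$ is a homothet of the $(n-1)$-dimensional simplex $T_t$, with ratio $(b_i-t)/(1-t)$. For all other $t$ it has at most one point. Moreover, $b_i=1$ if and only if $e_0\in H_i$.

Relabel so that $H_1$ has the largest ratio among the homothets containing $e_0$. Put $\ell=a_1=1-\lambda_1>0$ and $I=\{i:a_i<\ell\}$. Then $1\notin I$, and $b_i<1$ for all $i\in I$. Hence, for $0\leq t<\ell$, the slice $T_t$ is covered by the smaller homothets $H_i\cap T_t$ with $i\in I$ and $a_i\leq t<b_i$. The induction hypothesis, for the exponents $k-1$ and $k$, gives
\begin{align}
\sum_{i\in I:\ a_i\leq t<b_i}(b_i-t)^{k-1}&\geq(n+1-k)(1-t)^{k-1},\label{eq:slice1}\\
\sum_{i\in I}(b_i-t)_+^{k}&\geq(n-k)(1-t)^k.\label{eq:slice2}
\end{align}
By continuity, \eqref{eq:slice2} also holds at $t=\ell$.

For $i\in I$, we have the layer cake identity
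\[
\lambda_i^k=(b_i-\ell)_+^k+k\int_{a_i}^{\min\{b_i,\ell\}}(b_i-t)^{k-1}\,dt .
\]
Summing over $I$, and using \eqref{eq:slice1} for $t<\ell$ and \eqref{eq:slice2} at $t=\ell$, we obtain
\begin{align*}
\lambda_1^k+\sum_{i\in I}\lambda_i^k
&\geq\lambda_1^k+(n-k)\lambda_1^k+(n+1-k)\,k\int_0^\ell(1-t)^{k-1}\,dt\\
&=(n+1-k)\lambda_1^k+(n+1-k)(1-\lambda_1^k)=n+1-k.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $k=\lceil\alpha\rceil$. Since all ratios are less than $1$, Proposition~\ref{p:simplex} gives $g_\alpha(T)\geq g_k(T)\geq n+1-k$.

For the reverse inequality, note that the direction from $e_j$ to the centroid of $T$ illuminates every boundary point with $y_j>0$. The $n+1-k$ directions with $k\leq j\leq n$ therefore illuminate all of $\partial T$ except the face spanned by $e_0,\dots,e_{k-1}$. This face has dimension $k-1<\alpha$, so \eqref{eq:gh} gives $g_\alpha(T)\leq n+1-k$.
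\end{proof}

\begin{thebibliography}{99}

\bibitem{AHZ26}
D.~Aiger, S.~Har-Peled and G.~\v Zu\v zi\'c,
\emph{Hadwiger's covering conjecture in three dimensions},
arXiv:2611.32334 (2026).

\bibitem{AS15}
S.~Artstein-Avidan and B.~A. Slomka,
\emph{On weighted covering numbers and the Levi--Hadwiger conjecture},
Israel J. Math. \textbf{209} (2015), 125--155.

\bibitem{BK16}
K.~Bezdek and M.~A. Khan,
\emph{The geometry of homothetic covering and illumination},
arXiv:1602.06040 (2016).

\bibitem{BMP05}
P.~Brass, W.~Moser and J.~Pach,
\emph{Research Problems in Discrete Geometry},
Springer, New York, 2005.

\bibitem{DGL96}
L.~Devroye, L.~Gy\"orfi and G.~Lugosi,
\emph{A Probabilistic Theory of Pattern Recognition},
Springer, New York, 1996.

\bibitem{Gla19}
A.~Glazyrin,
\emph{Covering a ball by smaller balls},
Discrete Comput. Geom. \textbf{62} (2019), 781--787.

\bibitem{Gla22}
A.~Glazyrin,
\emph{Covering by homothets and illuminating convex bodies},
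Proc. Amer. Math. Soc. \textbf{150} (2022). Numbering as in arXiv:1905.10516.

\bibitem{Gor26}
Y.~Gorodzha,
\emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture},
arXiv:2609.23913 (2026).

\bibitem{KS73}
D.~J. Kleitman and J.~Spencer,
\emph{Families of $k$-independent sets},
Discrete Math. \textbf{6} (1973), 255--262.

\bibitem{LW26}
D.~Langharst and S.~Wang,
\emph{The B\'ezout inequality for mixed volumes characterizes simplices},
arXiv:2609.20380 (2026).

\bibitem{Nas10}
M.~Nasz\'odi,
\emph{Covering a set with homothets of a convex body},
Positivity \textbf{14} (2010), 69--74.

\bibitem{Nas16}
M.~Nasz\'odi,
\emph{A spiky ball},
Mathematika \textbf{62} (2016), 630--636.

\bibitem{SV93}
V.~Soltan and \'E.~V\'as\'arhelyi,
\emph{Covering a convex body by smaller homothetic copies},
Geom. Dedicata \textbf{45} (1993), 101--113.

\end{thebibliography}

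\end{document}
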